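\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fin}{\hfill$\natural$}
\title{Non-convergence of Cumulant Truncations\\[2mm]
\large Dyson--Schwinger equations, coupled clusters and nearest zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Dyson--Schwinger equations are commonly closed by setting the connected, or the one-particle irreducible, Green's functions above some order $n$ to zero. We prove that neither closure recovers an ordinary integral with a generic real polynomial action as $n\to\infty$: all solutions of the truncated equations stay a fixed distance away from the exact Green's functions. For the even quartic action with arbitrary mass we determine the limit set of the roots of the connected scheme. This proves the convergence to a wrong value that Bender, Karapoulitidis and Klevansky observed numerically, and identifies that value. We also prove non-convergence for finite $\phi^4$ ferromagnets and for the coupled cluster amplitudes of the quartic oscillator, at every coupling.
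\end{abstract}

\section{Introduction}

This paper asks whether a theory can be computed to arbitrary accuracy by neglecting its cumulants of high order. Integration by parts gives an infinite hierarchy of equations among the cumulants of a Gibbs measure, and every finite part of the hierarchy has more unknowns than equations. The usual remedy is to set the surplus cumulants to zero. Field theorists call this the truncation of the Dyson--Schwinger equations, and in stochastic dynamics it is the cumulant-neglect closure. The coupled cluster method does the same to the logarithm of a wave function.

It is known that the truncated cumulants do not belong to a probability measure once the order exceeds two \cite{HT}. This does not prevent the cumulants of low order from converging. Their convergence has been tested on ordinary integrals for a long time, see \cite{Ok}, and the recent literature contains two opposite expectations.

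Bender, Karapoulitidis and Klevansky \cite{BKK1,BKK2} solved the truncated connected equations numerically to high order in five models. For the weight $e^{-\phi^4/4}$ their best root appeared to converge to $0.663488\ldots$, while the exact two-point function is $0.675978\ldots$. Modified closures were then proposed in \cite{Li,PS}. On the other hand, Banks \cite{Ba} gave an argument, which he describes as non-rigorous, that truncation of the one-particle irreducible functions does converge for finite dimensional integrals. For coupled clusters the quartic oscillator is a standard test case \cite{KA,AB}. We know of no earlier proof of convergence or non-convergence for any of these schemes.

The exact cumulants grow factorially, at a rate set by the nearest zero of the generating function. This was observed in \cite{BKK1}, and the role of the zeros for cluster amplitudes in \cite{AB}. Growth alone does not decide the question. The exact moments of a quartic integral also grow faster than exponentially, yet truncation of the \emph{moments} converges when the mass term is positive \cite{GGG}. One has to control the cumulants of all solutions near the exact one, uniformly.

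Our argument has two steps. First, a solution of the truncated equations is a jet of an entire function from a fixed finite dimensional family, and closure says that several consecutive Taylor coefficients of its logarithm vanish. Second, a function whose coefficients are governed by $q$ simple singularities cannot have $q$ consecutive vanishing coefficients of high order. It remains to count the nearest singularities. We do this with the Lee--Yang theorem for ferromagnets, and by varying the mass and the external field for arbitrary actions.

The second step is a classical mechanism. It underlies Tur\'an's power sum method \cite{Tu}, Ullman's work on Faber polynomials \cite{Ul}, and the theorems on limits of zeros of Beraha--Kahane--Weiss and Sokal \cite{BKW,So}. Morris \cite{Mo} used complex singularities in a similar spirit to explain the behaviour of polynomial truncations of the renormalization group.

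\section{Summary}

Let $V$ be a finite set and let $S$ be a polynomial on $\R^V$ such that, for some $p\ge2$ and all $x\in V$,
\begin{equation}\label{lead}
\partial_xS=g_x\phi_x^p+(\text{terms of total degree}<p),\qquad g_x\neq0.
\end{equation}
The exact generating function $Z_*(J)=\int e^{J\cdot\phi-S}d\phi\big/\int e^{-S}d\phi$ satisfies the Dyson--Schwinger equations $(\partial_xS)(\partial_J)Z=J_xZ$.

\begin{definition}
A formal series $W=\sum_{\alpha\ne0}G_\alpha J^\alpha/\alpha!$ \emph{satisfies the equations to order $n$} if
\begin{equation}\label{DS}
e^{-W}(\partial_xS)(\partial_J)\,e^W=J_x+O(J^n)\qquad\text{for all }x\in V.
\end{equation}
Its \emph{basic data} is the finite vector $a$ of those $G_\alpha$ with all $\alpha_x<p$. The basic data of $\log Z_*$ is denoted by $a_*$.
\end{definition}

In one variable $a=(G_1,\dots,G_{p-1})$, and there are two standard truncations.

\begin{definition}
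A solution of the \emph{connected scheme} at level $n$ is a polynomial $W$ of degree at most $n$ that satisfies the equations to order $n$.

A solution of the \emph{1PI scheme} at level $n$ is a polynomial $\Gamma(\phi)=\sum_{k=2}^n\Gamma_k(\phi-\phi_0)^k/k!$, with $\phi_0\in\C$ and $\Gamma_2\ne0$, such that
\begin{equation}\label{1PI}
S'\big(\phi+\Gamma''(\phi)^{-1}\partial_\phi\big)1=\Gamma'(\phi)+O\big((\phi-\phi_0)^n\big).
\end{equation}
Its basic data is that of its Legendre transform $W$, defined by $W'(\Gamma'(\phi))=\phi$.

A scheme \emph{misses the exact theory} if there are $\delta>0$ and $n_0$ such that every complex solution at every level $n\ge n_0$ has $|a-a_*|\ge\delta$.
\end{definition}

Each scheme consists of $n$ equations in $n$ unknowns. If a scheme misses the exact theory, then no rule for choosing among its roots makes the Green's functions converge to the exact ones, even along a subsequence.

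\begin{theorem}\label{generic}
Let $S_0$ be a real polynomial in one variable, of even degree at least $4$ and with positive leading coefficient. For every real $c$ outside a countable set, and every real $h$ outside a countable set depending on $c$, both the connected scheme and the 1PI scheme for
\[
S=S_0+c\phi^2-h\phi
\]
miss the exact theory.
\end{theorem}

Thus the general convergence claim of \cite{Ba} is false, already for quartic actions in an external field.

Next we describe where the roots do go in the basic example $S=\phi^4/4+\mu\phi^2/2$, $\mu\in\R$. Impose parity. The equations then express $G_{2n}$ as a polynomial $P_n(a)$ in $a=G_2$, and the even solutions at level $2n-2$ are the roots of $P_n$. Put
\[
F_\mu(y)=\frac{\int_\R\cos(\sqrt y\,\phi)\,e^{-\phi^4/4-\mu\phi^2/2}\,d\phi}{\int_\R e^{-\phi^4/4-\mu\phi^2/2}\,d\phi}.
\]
We shall see that the zeros $\alpha_1<\alpha_2<\cdots$ of $F_\mu$ are positive and simple. Define
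\[
a_\mu=-2F_\mu'(0),\qquad
\ell_\mu=\max_{\alpha_1\le y\le\alpha_2}\left|\frac{F_\mu(y)}{F_{-\mu}(-y)}\right|.
\]
The number $a_\mu>0$ is the exact two-point function.

\begin{theorem}\label{quartic}
For every $\mu\in\R$, the set of complex roots of $P_n$ converges in Hausdorff distance to the non-degenerate real interval $[a^-,a^+]$, where
\[
a^+=\frac{a_\mu-\ell_\mu a_{-\mu}}{1+\ell_\mu},\qquad
a^-=\frac{\ell_{-\mu}a_\mu-a_{-\mu}}{1+\ell_{-\mu}}.
\]
Every point of the interval is a limit of real roots. In particular the largest real root converges to $a^+$, and
\[
a_\mu-a^+=\frac{\ell_\mu}{1+\ell_\mu}\,(a_\mu+a_{-\mu})>0.
\]
\end{theorem}

For $\mu=0$ this gives the limit observed in \cite{BKK1}; see Example~\ref{massless}.

A \emph{$\phi^4$ ferromagnet} is an action
\begin{equation}\label{ferro}
S=\sum_x\Big(\frac{g_x}4\phi_x^4+\frac{\mu_x}2\phi_x^2\Big)-\sum_{\{x,x'\}}K_{xx'}\phi_x\phi_{x'},
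\qquad g_x>0,\quad \mu_x\in\R,\quad K_{xx'}\ge0.
\end{equation}
With several sites there are many ways to close the equations. The next theorem excludes every closure that keeps \eqref{DS} and discards the top cumulants at even one site.

\begin{theorem}\label{lattice}
Fix a $\phi^4$ ferromagnet and a site $x$. There are $\delta,R>0$ and $n_0$ such that, whenever $W$ satisfies the equations to order $n\ge n_0$ and $|a-a_*|<\delta$,
\[
\max\big(|G_{(n+1)e_x}|,\ |G_{(n+2)e_x}|\big)\ \ge\ \delta\,n!\,R^{-n}.
\]
\end{theorem}

Finally let $H=-\frac12\partial_x^2+\frac\mu2x^2+\frac g4x^4$, with $g>0$ and $\mu\in\R$. Let $|k\rangle$ and $\mathsf a^\dagger$ be the states and the creation operator of a harmonic oscillator of any frequency $\omega>0$. The coupled cluster equations SUB($n$) for $T=\sum_{k=1}^ns_k(\mathsf a^\dagger)^k$ are
\[
\langle k|e^{-T}He^T|0\rangle=0,\qquad 1\le k\le n.
\]
The exact amplitudes $s_k^*$ are defined by writing the ground state as a multiple of $\exp\big(\sum_ks_k^*(\mathsf a^\dagger)^k\big)|0\rangle$.

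\begin{theorem}\label{cc}
For all $g,\mu,\omega$ there are $\delta>0$ and $n_0$ such that every complex solution of {\rm SUB($n$)} with $n\ge n_0$ has $\max_{k\le4}|s_k-s_k^*|\ge\delta$.
\end{theorem}

These results have definite limits. We do not decide the 1PI scheme for the \emph{even} quartic action, the example written out in \cite{Ba}, where parity leaves a single closure condition. Theorem~\ref{lattice} does not cover infinite lattices, or schemes that keep only symmetrized combinations of the equations \eqref{DS}. Theorem~\ref{cc} concerns the amplitudes and makes no claim about the energy alone.

The sections are arranged as follows. After the conventions of Section~\ref{conv}, Section~\ref{prel} prepares three general tools. Section~\ref{LY} combines them with the Lee--Yang theorem to prove Theorems~\ref{lattice}, \ref{cc} and~\ref{quartic}. Section~\ref{inter} finds a substitute for the Lee--Yang theorem, and Section~\ref{arb} uses it to prove Theorem~\ref{generic}.

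\section{Conventions}\label{conv}

We write $[z^n]f$ for a Taylor coefficient at the origin, and $O(J^n)$ for a series with no terms of total degree less than $n$. The multi-index $e_x$ is the unit vector at $x$. A \emph{nearest} zero, solution or singularity is one of smallest modulus. Zeros are counted with multiplicity.

A \emph{family} $f_a(z)$ is jointly holomorphic in $z$ and in a finite dimensional complex parameter $a$. Estimates for a family are uniform on a neighbourhood of a base point, and the neighbourhood may be shrunk finitely often.

\section{Preludes}\label{prel}

\subsection{Truncated solutions are jets of entire functions}

\begin{lemma}\label{rigid}
Assume \eqref{lead}. There is a family of entire functions $Z_a(J)$, with $Z_a(0)=1$ and of order at most $(p+1)/p$, with the following property. If $W$ has basic data $a$ and satisfies the equations to order $n$, then
\[
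W=\log Z_a+O(J^{n+p}).
\]
In particular $Z_{a_*}=Z_*$. In one variable, $Z_a$ solves $S'(\partial_J)Z=JZ$.
\end{lemma}

\begin{proof}
Write $e^W=\sum m_\alpha J^\alpha/\alpha!$. Call $\alpha$ basic if all $\alpha_x<p$. The moments $m_\alpha$ with $\alpha$ basic are polynomials in $a$. Equation \eqref{DS} says that, for $|\beta|<n$,
\begin{equation}\label{rec}
g_x\,m_{\beta+pe_x}=\beta_x\,m_{\beta-e_x}+\sum_{|\gamma|<p}c_{x,\gamma}\,m_{\beta+\gamma},
\end{equation}
with constants $c_{x,\gamma}$ that depend only on $S$.

Order $V$. Define the moments of $Z_a$ from the basic ones by applying \eqref{rec} to each non-basic $\alpha$, using the first $x$ with $\alpha_x\ge p$. By induction on $|\alpha|$, they agree with the moments of $e^W$ for $|\alpha|<n+p$.

Let $M_k$ be the largest modulus of a moment of $Z_a$ of degree at most $k$. For large $k$ we have $M_k\le C(M_{k-1}+kM_{k-p-1})$. Hence $M_k\le C_1^{k+1}(k!)^{1/(p+1)}$, locally uniformly in $a$. This gives convergence and the bound on the order.
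\end{proof}

\begin{remark}
That integration by parts fixes a law up to finitely many constants is well known; see \cite{GGG}. In the terms of Park \cite[Sect.~5.2]{Pa}, the operators $\partial_xS-\partial_x$ are infinitesimal symmetries of the expectation, and \eqref{rec} shows that the basic monomials span their coinvariants.\fin
\end{remark}

\subsection{Dominant modes}

\begin{definition}
A sequence of holomorphic functions $f_n(a)$ has \emph{$q$ dominant modes} at $a_0$ if
\begin{equation}\label{modes}
n^\sigma f_n(a)=\sum_{l=1}^qc_l(a)\,z_l(a)^{-n}+O\big(n^{-1}r(a)^{-n}\big),
\qquad r(a)=\min_l|z_l(a)|,
\end{equation}
uniformly near $a_0$. Here $\sigma$ is real, the functions $c_l$ and $z_l$ are holomorphic and non-zero at $a_0$, and the numbers $z_l(a_0)$ are distinct.
\end{definition}

\begin{lemma}\label{vand}
If \eqref{modes} holds, there is $\delta>0$ such that, for all $a$ near $a_0$ and all large $n$,
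\[
\max_{1\le i\le q}\,(n+i)^\sigma|f_{n+i}(a)|\ge\delta\,r(a)^{-n}.
\]
In particular $f_{n+1},\dots,f_{n+q}$ have no common zero in a fixed neighbourhood of $a_0$.
\end{lemma}

\begin{proof}
The vector of the $q$ main terms is the image of $(c_lz_l^{-n})_l$ under the Vandermonde matrix $(z_l^{-i})_{i,l}$. This matrix has a bounded inverse near $a_0$, and $(c_lz_l^{-n})_l$ has norm at least a constant times $r^{-n}$. The error terms are smaller by a factor $O(1/n)$.
\end{proof}

\begin{lemma}\label{logs}
Let $f_a$ be a family of entire functions of one variable with $f_a(0)=1$. Suppose that $f_{a_0}$ has exactly $q\ge1$ nearest zeros, all simple. Then $[z^n]\log f_a$ has $q$ dominant modes at $a_0$, with $\sigma=1$ and $c_l=-1$. The $z_l(a)$ are the continuations of these zeros.
\end{lemma}

\begin{proof}
Choose a closed disc $|z|\le R$ that contains these zeros in its interior and no others. For $a$ near $a_0$ we have $f_a=e^{k_a}\prod_l(1-z/z_l(a))$ on the disc, with $k_a$ holomorphic and uniformly bounded. So $[z^n]\log f_a=-\frac1n\sum_lz_l(a)^{-n}+O(R^{-n})$.
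\end{proof}

\subsection{Splitting of multiple zeros}

Varying a mass term produces a heat equation, and heat flow separates multiple zeros. This fact is familiar from the study of the de Bruijn--Newman constant \cite{CSV}. We need the following form of it.

\begin{lemma}\label{split}
Let $f(z,c)$ be holomorphic near $(z_0,c_0)$ and satisfy $f_c=-f_{zz}+Af_z+Bf$, with $A$ and $B$ holomorphic. Suppose that $f(\cdot,c_0)$ has a zero of finite order $k\ge1$ at $z_0$. Then, as $\varepsilon\to0$ in $\C\setminus\{0\}$, the $k$ zeros of $f(\cdot,c_0+\varepsilon)$ near $z_0$ are
\[
z_0+\sqrt\varepsilon\,\big(w_l+o(1)\big),
\]
where $w_1,\dots,w_k$ are distinct real numbers.
\end{lemma}

\begin{proof}
Give $\zeta=z-z_0$ weight $1$ and $\varepsilon=c-c_0$ weight $2$. The part $P$ of $f$ of lowest weight satisfies $P_\varepsilon=-P_{\zeta\zeta}$. It is therefore determined by $P(\zeta,0)$, which must be non-zero. Thus $P$ has weight $k$ and equals $Ce^{-\varepsilon\partial_\zeta^2}\zeta^k$ with $C\ne0$.

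It follows that $\varepsilon^{-k/2}f(z_0+\sqrt\varepsilon\,w,c_0+\varepsilon)\to Ce^{-\partial_w^2}w^k$ locally uniformly. The limit is a rescaled Hermite polynomial, which has $k$ distinct real zeros. Apply Hurwitz's theorem.
\end{proof}

\section{Lee--Yang zeros and their applications}\label{LY}

We use the Lee--Yang theorem of Simon and Griffiths \cite{SG}, see also \cite{LS}: \emph{for a $\phi^4$ ferromagnet, $Z_*(J)\ne0$ whenever $\operatorname{Re}J_x>0$ for all $x$.}

\subsection{Ferromagnets}

\begin{lemma}\label{LYsimple}
For a $\phi^4$ ferromagnet and a site $x$, the even function $z\mapsto Z_*(ze_x)$ has zeros, and all of them are purely imaginary and simple.
\end{lemma}

\begin{proof}
Let the fields at the other sites tend to $0$ through positive values. By Hurwitz's theorem there is no zero with $\operatorname{Re}z>0$, and by evenness there is none with $\operatorname{Re}z<0$. The function has order less than $2$. If it had no zeros, its logarithm would be linear and $\phi_x$ would have variance zero.

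Now put $f(z,c)=\int e^{z\phi_x-c\phi_x^2-S}d\phi$, so that $f_c=-f_{zz}$. For real $c$ the action $S+c\phi_x^2$ is again a ferromagnet, so all zeros of $f(\cdot,c)$ are imaginary. If $f(\cdot,0)$ had a multiple zero, some $w_l$ in Lemma~\ref{split} would be non-zero. For small $\varepsilon>0$ this would give a zero of $f(\cdot,\varepsilon)$ off the imaginary axis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lattice}]
By Lemma~\ref{LYsimple}, the function $Z_*(ze_x)$ has exactly two nearest zeros, both simple. By Lemma~\ref{logs}, the coefficients $[z^n]\log Z_a(ze_x)$ have two dominant modes at $a_*$. Here $p=3$, so Lemma~\ref{rigid} gives
\[
\frac{G_{(n+i)e_x}}{(n+i)!}=[z^{n+i}]\log Z_a(ze_x),\qquad i=1,2.
\]
Apply Lemma~\ref{vand}, with $R$ any number larger than the modulus of the nearest zeros.
\end{proof}

\begin{example}
In one variable, the same proof shows that the connected scheme misses the exact theory whenever $Z_*$ has between $1$ and $p-1$ nearest zeros, all simple. For $S=\phi^{2k}/2k$ with $k\ge2$, the zeros are imaginary by a theorem of P\'olya and simple by \cite{KKK}, so there are two nearest ones. For $S=i\phi^3/3$ we have $Z_*(J)=\mathrm{Ai}(iJ)/\mathrm{Ai}(0)$, which has one simple nearest zero. This covers the two Hermitian models and the cubic model of \cite{BKK1}. We have not treated their non-Hermitian quartic and quintic models.\fin
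\end{example}

\subsection{The anharmonic oscillator}

Let $\psi>0$ be the ground state of $H$, with energy $E_*$.

\begin{lemma}\label{ground}
For every $c>0$, the even function $f(z,c)=\int e^{zx-cx^2}\psi(x)\,dx$ has zeros, and all of them are purely imaginary and simple.
\end{lemma}

\begin{proof}
Let $U=\mu x^2/2+gx^4/4$ and $\psi_0=e^{-x^4}$. For $\tau>0$, the function $(e^{-\tau U}e^{\tau\partial^2/2})^N\psi_0$ is a constant multiple of the density of the last spin in a ferromagnetic $\phi^4$ chain. This remains true after multiplication by $e^{-cx^2}$. By Lemma~\ref{LYsimple}, the Laplace transform of the product has only imaginary zeros.

By Trotter's formula these functions converge in $L^2$ to $e^{-tH}\psi_0$ when $\tau=t/N$ and $N\to\infty$. In turn $e^{-t(H-E_*)}\psi_0$ converges in $L^2$ to a positive multiple of $\psi$ as $t\to\infty$. Since $c>0$, convergence in $L^2$ implies locally uniform convergence of the transforms. By Hurwitz's theorem, $f(\cdot,c)$ has only imaginary zeros. They are simple by Lemma~\ref{split}, exactly as in Lemma~\ref{LYsimple}.

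Finally, $f(\cdot,c)$ has order at most $2$. If it had no zeros, $\psi$ would be the exponential of a quadratic polynomial, which is impossible for $g>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cc}]
Use the Bargmann representation, in which $|0\rangle=1$, $\mathsf a^\dagger=z$ and $x=(z+\partial_z)/\sqrt{2\omega}$. Then $H$ is a differential operator of order four, with polynomial coefficients and a non-zero constant leading coefficient. The ground state becomes a constant multiple of
\[
e^{-z^2/2}f\big(\sqrt{2\omega}\,z,\ \omega/2\big).
\]
By Lemma~\ref{ground} it has exactly two nearest zeros, both simple.

For $a=(E,s_1,s_2,s_3)$, let $\Psi_a$ be the solution of $H\Psi=E\Psi$ with $\log\Psi_a=s_1z+s_2z^2+s_3z^3+O(z^4)$. This is a family of entire functions. It contains the ground state at $a_*=(E_*,s_1^*,s_2^*,s_3^*)$.

Let $T$ solve SUB($n$) with $n\ge4$, and put $E=\langle0|e^{-T}He^T|0\rangle$. Then $(H-E)e^{T(z)}=O(z^{n+1})$, and therefore $T=\log\Psi_a+O(z^{n+5})$. So $[z^{n+1}]\log\Psi_a=[z^{n+2}]\log\Psi_a=0$. By Lemmas~\ref{logs} and~\ref{vand}, $a$ lies outside a fixed neighbourhood of $a_*$ when $n$ is large. Since $E$ is a fixed polynomial in $s_1,\dots,s_4$, and $E_*$ is the same polynomial in $s_1^*,\dots,s_4^*$, the theorem follows.
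\end{proof}

\subsection{The roots for the quartic integral}

Let $S=\phi^4/4+\mu\phi^2/2$ and use the variable $y=-J^2$. Write $F(y)=F_\mu(y)$ and $\tilde F(y)=F_{-\mu}(-y)$. Both give even solutions of $Z'''+\mu Z'=JZ$, with two-point functions $a_\mu$ and $-a_{-\mu}$ respectively. They have order less than $1$ in $y$ and are not polynomials. By Lemma~\ref{LYsimple} and Hadamard's theorem,
\[
b(y):=\frac{F(y)}{\tilde F(y)}=\frac{\prod_k(1-y/\alpha_k)}{\prod_k(1+y/\beta_k)},
\]
where $(\alpha_k)$ and $(\beta_k)$ are infinite, strictly increasing sequences of positive numbers. The even solution with $G_2=a$ is
\begin{equation}\label{pencil}
Z_a=\frac{F-\lambda\tilde F}{1-\lambda},\qquad\lambda=\frac{a-a_\mu}{a+a_{-\mu}},
\end{equation}
with $Z_a=\tilde F$ when $\lambda=\infty$. Its zeros are the solutions of $b(y)=\lambda$, and
\[
[y^n]\log Z_a=\frac{(-1)^n}{(2n)!}P_n(a).
\]
Replacing $\mu$ by $-\mu$ replaces $b(y)$ by $1/b(-y)$. We refer to this as the \emph{symmetry}.

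\begin{lemma}\label{mono}
\begin{enumerate}
\item For $r>0$ and $0<\theta<\pi$ we have $\partial_\theta\log|b(re^{i\theta})|>0$.
\item On $(0,\infty)\setminus\{\alpha_k\}$ we have $(r\partial_r)^2\log|b(r)|<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $y=re^{i\theta}$, the two quantities are
\[
\sum_k\frac{r\alpha_k\sin\theta}{|\alpha_k-y|^2}+\sum_k\frac{r\beta_k\sin\theta}{|\beta_k+y|^2}
\qquad\text{and}\qquad
-\sum_k\frac{r\alpha_k}{(\alpha_k-r)^2}-\sum_k\frac{r\beta_k}{(\beta_k+r)^2}.\qedhere
\]
\end{proof}

Part (1) has three consequences. On each circle $|y|=r$, the modulus $|b|$ is smallest at $y=r$ and only there. Two distinct solutions of $b=\lambda$ with equal modulus are complex conjugates. Every non-real solution is simple.

By part (2), a positive solution has multiplicity at most two. Also $b$ has exactly one critical point $r_c$ in $(\alpha_1,\alpha_2)$, and $b(r_c)=-\ell_\mu$.

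\begin{proposition}\label{nearest}
We have $\ell_\mu<1/\ell_{-\mu}$. Let $I=[-1/\ell_{-\mu},-\ell_\mu]$.
\begin{enumerate}
\item If $\lambda\in(\C\cup\{\infty\})\setminus I$, then $b=\lambda$ has exactly one nearest solution, and it is simple.
\item If $\lambda$ is an interior point of $I$, then $b=\lambda$ has exactly two nearest solutions, and they are simple, non-real and conjugate.
\end{enumerate}
\end{proposition}

\begin{proof}
Solutions exist for every $\lambda$. Indeed $y=0$ is a simple solution for $\lambda=1$, and otherwise $Z_a$ is non-constant and of order less than $1$ in $y$.

\emph{Non-real $\lambda$.} The solutions are non-real, hence simple, and no two of them are conjugate. So the nearest one is unique.

\emph{The case $0\le\lambda<1$.} On $[0,\alpha_1]$ the function $b$ decreases from $1$ to $0$ with negative derivative. Since $|b(y)|>b(|y|)$ off the positive axis for $0<|y|\le\alpha_1$, the solution in this interval is the unique nearest one. The case $1<\lambda\le\infty$ follows by the symmetry.

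\emph{The case $-\ell_\mu<\lambda<0$.} On the circle $|y|=r_c$ we have $|F|>|\lambda\tilde F|$. By Rouch\'e's theorem there is exactly one solution in $|y|\le r_c$. It is the positive solution in $(\alpha_1,r_c)$. By the symmetry, for $\lambda<-1/\ell_{-\mu}$ the nearest solution is unique, simple and negative.

These last two ranges of $\lambda$ must be disjoint, so $\ell_\mu\le1/\ell_{-\mu}$. If equality held, then by continuity $b=-\ell_\mu$ would have both a positive and a negative nearest solution. These are distinct, of equal modulus and not conjugate, which is impossible. This proves the inequality and (1).

For (2) it suffices to show that no nearest solution is real. By the symmetry we need only exclude a nearest solution $r>0$. We have $b\ge-\ell_\mu>\lambda$ on $[0,\alpha_3]$, so $r>\alpha_3$. For $0<t<1$ we have $|F|>|t\lambda\tilde F|$ on $|y|=r$. Hence $b=t\lambda$ has at least three solutions in $|y|<r$. As $t\to1$ they accumulate at solutions of $b=\lambda$ in $|y|\le r$. The only such solution is $r$, and its multiplicity is at most two. This is a contradiction.
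\end{proof}

\begin{proof}[Proof of Theorem~\ref{quartic}]
Under \eqref{pencil} the interval $I$ corresponds to $[a^-,a^+]$. Let $a_0\in\C\setminus[a^-,a^+]$. By Proposition~\ref{nearest}(1) and Lemmas~\ref{logs} and~\ref{vand}, a fixed neighbourhood of $a_0$ contains no root of $P_n$ for large $n$.

The same holds at $a_0=\infty$, where $\lambda=1$. For $\lambda$ near $1$, the function $F-\lambda\tilde F$ has exactly one zero $y_1$ in a fixed disc $|y|\le R$, and $y_1\to0$ as $\lambda\to1$. The logarithm of $Z_a/(1-y/y_1)$ is uniformly bounded on the disc. So for $\lambda\ne1$,
\[
[y^n]\log Z_a=-y_1^{-n}/n+O(R^{-n}).
\]
This is non-zero when $|y_1|<R/2$ and $n$ is large. By compactness of the sphere, all roots of $P_n$ lie in any given neighbourhood of $[a^-,a^+]$ once $n$ is large.

Now let $a$ range over a small real interval inside $(a^-,a^+)$. By Proposition~\ref{nearest}(2), the nearest zeros of $Z_a$ are $r(a)e^{\pm i\theta(a)}$ with $0<\theta<\pi$. Lemma~\ref{logs} gives
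\begin{equation}\label{cos}
n\,r(a)^n\,[y^n]\log Z_a=-2\cos\big(n\theta(a)\big)+O(1/n).
\end{equation}
The continuous function $\theta$ is not constant on the interval. Otherwise $b$ would be real on a segment of the ray $\arg y=\theta$. Reflection in this ray and in the real axis would then give $b(e^{2i\theta}y)=b(y)$ identically, which is impossible because all zeros of $b$ are positive.

So the right side of \eqref{cos} changes sign on the interval for every large $n$, and $P_n$ has a real root there. The interval was arbitrary, and the theorem follows.
\end{proof}

\begin{example}\label{massless}
For $\mu=0$ we have $Z_a=A(y)-aB(y)$, where
\[
A(y)=\sum_{k\ge0}\frac{1\cdot5\cdots(4k-3)}{(4k)!}\,y^{2k},\qquad
B(y)=\sum_{k\ge0}\frac{3\cdot7\cdots(4k-1)}{(4k+2)!}\,y^{2k+1},
\]
and empty products equal $1$. The ratio $A/B$ is a M\"obius transform of $b$. Hence $a^+=-a^-$ is the value of $A/B$ at its first positive critical point. Numerically this point is near $y=8.3$, and $a^+\approx0.66349$. This agrees with the value $0.663488\ldots$ reported in \cite{BKK1}.\fin
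\end{example}

\section{Intermission}\label{inter}

For a general action there is no Lee--Yang theorem. However, Lemma~\ref{vand} does not need to know where the singularities are, only how many of them are nearest. An external field moves the base point along the real axis, and a generic real point is closest to just one conjugate pair.

\begin{lemma}\label{bisect}
Let $X\subset\C$ be countable. For all but countably many $t\in\R$, any two distinct points of $X$ at the same distance from $t$ are complex conjugates.
\end{lemma}

\begin{proof}
The condition $|t-w|=|t-w'|$ reads $2t\operatorname{Re}(w-w')=|w|^2-|w'|^2$. It has at most one solution $t$ unless $w'\in\{w,\bar w\}$.
\end{proof}

A generic mass makes the singularities simple. For $S_0$ as in Theorem~\ref{generic}, put
\[
Z(J,c)=\int_\R e^{J\phi-c\phi^2-S_0}\,d\phi,\qquad u=\frac{\partial_JZ}{Z}.
\]
The function $Z$ is entire on $\C^2$. For real $c$ and $J$ we have $Z>0$ and $\partial_Ju>0$, since $\partial_Ju$ is a variance.

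\begin{lemma}\label{mass}
For all but countably many real $c$, every zero of $Z(\cdot,c)$ is simple, and every zero of $\partial_Ju(\cdot,c)$ is simple.
\end{lemma}

\begin{proof}
We have $Z_c=-Z_{JJ}$. Where $Z\ne0$, it follows that $v=\partial_Ju$ satisfies
\[
v_c=-v_{JJ}-2u\,v_J-2v\cdot v.
\]
So Lemma~\ref{split} applies both to $Z$ and to $v$. It shows that the pairs $(J,c)\in\C\times\R$ at which either function has a multiple zero in $J$ are isolated. Hence there are only countably many of them.
\end{proof}

\section{Arbitrary polynomial actions}\label{arb}

Fix $c$ as in Lemma~\ref{mass} and drop it from the notation. Let $p+1=\deg S_0$, so that $p\ge3$. For the action $S=S_0+c\phi^2-h\phi$ we have $Z_*(J)=Z(J+h)/Z(h)$.

\subsection{The connected scheme}

\begin{proof}[Proof of Theorem~\ref{generic} for the connected scheme]
The function $Z$ has order less than $2$ and $\log Z$ is not linear, so $Z$ has zeros. They are simple and non-real, and they form a discrete set invariant under conjugation. By Lemma~\ref{bisect}, for all but countably many $h$ the function $Z_*$ has exactly two nearest zeros.

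By Lemma~\ref{rigid}, a solution at level $n$ with basic data $a$ satisfies $[J^k]\log Z_a=0$ for $n<k<n+p$. This range contains $n+1$ and $n+2$. By Lemmas~\ref{logs} and~\ref{vand}, $a$ lies outside a fixed neighbourhood of $a_*$ when $n$ is large.
\end{proof}

\subsection{The 1PI scheme}

For $a$ near $a_*$, put
\[
m_a(J)=\frac{Z_a'(J)}{Z_a(J)}-Z_a'(0).
\]
Then $m_a(0)=0$ and $m_a'(0)\ne0$. Let $\iota_a(\xi)$ be the inverse of $m_a$ near $0$. We abbreviate $m=m_{a_*}$ and $\iota=\iota_{a_*}$, so that $m(J)=u(J+h)-u(h)$.

\begin{lemma}\label{legendre}
If a solution of the 1PI scheme at level $n$ has basic data $a$ near $a_*$, then $[\xi^n]\iota_a=[\xi^{n+1}]\iota_a=0$.
\end{lemma}

\begin{proof}
The substitution $J=\Gamma'(\phi)$, $\phi=W'(J)$ turns $\phi+\Gamma''^{-1}\partial_\phi$ into $W'+\partial_J=e^{-W}\partial_Je^W$. So \eqref{1PI} is equivalent to \eqref{DS}. By Lemma~\ref{rigid}, $W'-\phi_0=m_a+O(J^{n+p-1})$. Inverting both sides gives
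\[
\Gamma'(\phi_0+\xi)=\iota_a(\xi)+O(\xi^{n+p-1}).
\]
The left side has degree less than $n$, and $p\ge3$.
\end{proof}

We must therefore find the nearest singularities of $\iota$. The next lemma prevents $\iota$ from escaping to infinity.

\begin{lemma}\label{bounded}
For every $C$, each connected component of $\{J:|u(J)|<C\}$ is bounded.
\end{lemma}

\begin{proof}
The function $Z$ solves an equation $gZ^{(p)}+\sum_{j<p}\gamma_jZ^{(j)}=JZ$ with constant $g\ne0$ and constant $\gamma_j$. Suppose that a component $\Omega$ contains points $J_k\to\infty$. Put $t_k=|J_k|^{1/p}$ and
\[
Y_k(\zeta)=Z(J_k+\zeta/t_k)/N_k,
\]
where $N_k>0$ is chosen so that $\sum_{j<p}|Y_k^{(j)}(0)|=1$. Then
\[
gY_k^{(p)}+\sum_{j<p}\gamma_jt_k^{j-p}Y_k^{(j)}=\frac{J_k+\zeta/t_k}{|J_k|}\,Y_k.
\]
Along a subsequence, $Y_k$ converges locally uniformly to a non-zero solution of $gY^{(p)}=\nu Y$, where $|\nu|=1$.

Let $0<s\le1$. The set $\Omega$ is connected and unbounded, so it meets the circle $|J-J_k|=s/t_k$. At the corresponding point of $|\zeta|=s$ we have $|Y_k'|\le(C/t_k)|Y_k|$. Hence $Y'$ has a zero on each of these circles, and so $Y'=0$ identically. The equation then gives $Y=0$, a contradiction.
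\end{proof}

\begin{lemma}\label{sing}
The radius of convergence $\rho$ of $\iota$ is finite, and $\iota$ extends continuously to $|\xi|\le\rho$. It has finitely many singular points $\xi_1,\dots,\xi_q$ on $|\xi|=\rho$, with $q\ge1$. They are non-real, and each $\iota(\xi_l)$ is a critical point of $m$. For all but countably many $h$ we have $q=2$.
\end{lemma}

\begin{proof}
The identity $m(\iota(\xi))=\xi$ holds on the disc of convergence, so $\iota$ is injective there. If $\rho$ were infinite, then $\iota$ and $m$ would be linear and $Z$ would have order $2$, which is false.

The image of the disc is connected and $m$ is bounded on it. By Lemma~\ref{bounded} the image is bounded. The cluster set of $\iota$ at a boundary point $\xi_0$ is therefore a compact connected subset of the discrete set $m^{-1}(\xi_0)$. It is thus a single point, and $\iota$ extends continuously.

If $m'(\iota(\xi_0))\ne0$, then $\iota$ continues holomorphically across $\xi_0$. The compact image of the closed disc contains only finitely many critical points of $m$, so there are finitely many singular points. There is at least one, by the definition of $\rho$. The points $\pm\rho$ are regular, because $\iota(\pm\rho)$ is real and $m'>0$ on $\R$.

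The singular points are invariant under conjugation. The numbers $u(h)+\xi_l$ are critical values of $u$ at the same distance $\rho$ from the real number $u(h)$. The critical values of $u$ form a countable set that does not depend on $h$, and $u$ is injective on $\R$. So Lemma~\ref{bisect} gives $q=2$ for all but countably many $h$.
\end{proof}

\begin{proposition}\label{darboux}
The coefficients $[\xi^n]\iota_a$ have $q$ dominant modes at $a_*$, with $\sigma=3/2$.
\end{proposition}

\begin{proof}
This is singularity analysis \cite{FO} with a parameter, and we check the uniformity. The function $m$ is holomorphic near the compact set $\iota(\{|\xi|\le\rho\})$. Hence $m_a$ is holomorphic on a fixed neighbourhood of this set for $a$ near $a_*$.

\emph{Near the singular points.} The critical points $\iota(\xi_l)$ are non-degenerate, by Lemma~\ref{mass}. The Morse lemma with parameters gives holomorphic functions $\xi_l(a)$ and $\chi_l(a,\tau)$ such that
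\[
m_a\big(\chi_l(a,\tau)\big)=\xi_l(a)(1-\tau^2),\qquad
\xi_l(a_*)=\xi_l,\qquad
\chi_l(a_*,0)=\iota(\xi_l),\qquad
\partial_\tau\chi_l\ne0.
\]
Using the principal square root, put
\begin{equation}\label{morse}
\iota_{a,l}(\xi)=\chi_l\Big(a,\sqrt{1-\xi/\xi_l(a)}\Big).
\end{equation}
After changing the sign of $\tau$ if necessary, $\iota_{a_*,l}=\iota$ at the points of $|\xi|<\rho$ near $\xi_l$. Choose disjoint discs $B_l$ of small radius $2\eta$ about the points $\xi_l$ on which \eqref{morse} is defined. Let $B_l'$ be the concentric open discs of radius $\eta$.

\emph{Away from the singular points.} Choose $R\in(\rho,\rho+\eta/2)$ so close to $\rho$ that $\iota$ is holomorphic near the compact set
\[
Q=\{|\xi|\le R\}\setminus\bigcup_lB_l'.
\]
On $Q$ we have $m'(\iota(\xi))\ne0$. By the implicit function theorem, for $a$ near $a_*$ the equation $m_a(J)=\xi$ has a unique solution close to $\iota(\xi)$, holomorphic in $\xi\in Q$. Near $0$ this solution is $\iota_a$.

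\emph{Gluing.} For $a$ near $a_*$, the slit
\[
L_l(a)=\{t\,\xi_l(a):1\le t\le R/|\xi_l(a)|\}
\]
lies in $B_l'$. On $Q\cap B_l$ the function \eqref{morse} solves $m_a(J)=\xi$ and is close to $\iota$. By uniqueness it is the solution just constructed. Thus $\iota_a$ is holomorphic and uniformly bounded on the disc $|\xi|<R$ with the slits removed, and it is given by \eqref{morse} near each slit.

Now apply Cauchy's formula on the slit disc. The outer circle contributes $O(R^{-n})$. The jump of \eqref{morse} across $L_l(a)$ comes from the part of $\chi_l$ that is odd in $\tau$. So this slit contributes
\[
-\frac{\xi_l(a)^{-n}}{\pi}\int_1^{R/|\xi_l(a)|}\sqrt{t-1}\,\big(\partial_\tau\chi_l(a,0)+O(t-1)\big)\,\frac{dt}{t^{n+1}}
=-\frac{\xi_l(a)^{-n}}{2\sqrt\pi\,n^{3/2}}\Big(\partial_\tau\chi_l(a,0)+O(1/n)\Big).
\]
Summing over $l$ gives \eqref{modes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic} for the 1PI scheme]
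By Lemma~\ref{sing} and Proposition~\ref{darboux}, for all but countably many $h$ the coefficients $[\xi^n]\iota_a$ have two dominant modes at $a_*$. By Lemma~\ref{vand}, two consecutive coefficients of high order cannot both vanish in a fixed neighbourhood of $a_*$. By Lemma~\ref{legendre}, this neighbourhood contains the basic data of no solution of high level.
\end{proof}

\begin{thebibliography}{99}

\bibitem{HT} P.~H\"anggi and P.~Talkner, {\em A remark on truncation schemes of cumulant hierarchies}. J.\ Stat.\ Phys.\ {\bf 22} (1980), 65--67.

\bibitem{Ok} A.~Okopi\'nska, {\em Solving Schwinger--Dyson equations by truncation in zero-dimensional scalar quantum field theory}. Phys.\ Rev.\ D {\bf 43} (1991), 3561.

\bibitem{BKK1} C.M.~Bender, C.~Karapoulitidis and S.P.~Klevansky, {\em Underdetermined Dyson--Schwinger equations}. Phys.\ Rev.\ Lett.\ {\bf 130} (2023), 101602. {\tt arXiv:2211.13026}.

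\bibitem{BKK2} C.M.~Bender, C.~Karapoulitidis and S.P.~Klevansky, {\em Dyson--Schwinger equations in zero dimensions and polynomial approximations}. {\tt arXiv:2307.01008}.

\bibitem{Li} W.~Li, {\em Taming Dyson--Schwinger equations with null states}. {\tt arXiv:2303.10978}.

\bibitem{PS} F.~Peng and H.~Shu, {\em Truncating Dyson--Schwinger equations based on Lefschetz thimble decomposition and Borel resummation}. {\tt arXiv:2410.13364}.

\bibitem{Ba} T.~Banks, {\em Schwinger Dyson summation of perturbation expansions}. {\tt arXiv:2410.19683}.

\bibitem{KA} U.B.~Kaulfuss and M.~Altenbokum, {\em Anharmonic oscillator as a test of the coupled-cluster method}. Phys.\ Rev.\ D {\bf 33} (1986), 3658.

\bibitem{AB} J.S.~Arponen and R.F.~Bishop, {\em Coupled cluster parametrizations of model field theories and their Bargmann-space representations}. Recent Progress in Many-Body Theories, vol.~2, Plenum, New York, 1990.

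\bibitem{GGG} S.~Garcia, Z.~Guralnik and G.S.~Guralnik, {\em Theta vacua and boundary conditions of the Schwinger--Dyson equations}. {\tt arXiv:hep-th/9612079}.

\bibitem{Tu} P.~Tur\'an, {\em On a New Method of Analysis and its Applications}. Wiley, New York, 1984.

\bibitem{Ul} J.L.~Ullman, {\em Studies in Faber polynomials I}. Trans.\ Amer.\ Math.\ Soc.\ {\bf 94} (1960), 515--528.

\bibitem{BKW} S.~Beraha, J.~Kahane and N.J.~Weiss, {\em Limits of zeroes of recursively defined polynomials}. Proc.\ Nat.\ Acad.\ Sci.\ USA {\bf 72} (1975), 4209.

\bibitem{So} A.D.~Sokal, {\em Chromatic roots are dense in the whole complex plane}. Combin.\ Probab.\ Comput.\ {\bf 13} (2004), 221--261.

\bibitem{Mo} T.R.~Morris, {\em On truncations of the exact renormalization group}. Phys.\ Lett.\ B {\bf 334} (1994), 355--362.

\bibitem{Pa} J.-S.~Park, {\em Homotopy theory of probability spaces I: Classical independence and homotopy Lie algebras}. arXiv preprint, October 2015.

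\bibitem{CSV} G.~Csordas, W.~Smith and R.S.~Varga, {\em Lehmer pairs of zeros, the de Bruijn--Newman constant $\Lambda$, and the Riemann hypothesis}. Constr.\ Approx.\ {\bf 10} (1994), 107--129.

\bibitem{SG} B.~Simon and R.B.~Griffiths, {\em The $(\phi^4)_2$ field theory as a classical Ising model}. Commun.\ Math.\ Phys.\ {\bf 33} (1973), 145--164.

\bibitem{LS} E.H.~Lieb and A.D.~Sokal, {\em A general Lee--Yang theorem for one-component and multicomponent ferromagnets}. Commun.\ Math.\ Phys.\ {\bf 80} (1981), 153--179.

\bibitem{KKK} J.~Kamimoto, H.~Ki and Y.-O.~Kim, {\em On the multiplicities of the zeros of Laguerre--P\'olya functions}. Proc.\ Amer.\ Math.\ Soc.\ {\bf 128} (2000), 189--194.

\bibitem{FO} P.~Flajolet and A.~Odlyzko, {\em Singularity analysis of generating functions}. SIAM J.\ Discrete Math.\ {\bf 3} (1990), 216--240.

\end{thebibliography}
\end{document}
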